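# Vanishing viscosity for a hyperbolic–elliptic system with boundary flux: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chemetov proved global existence and strong convergence of viscous approximations for a hyperbolic–elliptic system in a bounded planar domain with flux through the boundary. The system models superconducting vortices and chemotaxis. We give a short proof based on one estimate for the $L^1$ modulus of continuity of the viscous solution, valid up to the boundary. The interior term is controlled by Hölder's inequality. The boundary terms cancel because a radial kernel centred on the boundary has asymptotically half of its mass in the domain. No kinetic formulation, Young measure, renormalization theorem or trace of the limit density is used.

## 1. The theorem

Let $\Omega\subset\mathbb R^2$ be a bounded domain with $C^2$ boundary $\Gamma$ and outer normal $n$. Put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\Gamma$. We study
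$$
u_t+\operatorname{div}(g(u)v)=0,\qquad v=-\nabla h,\qquad -\Delta h+h=u,
$$
with $u(0)=u_0$, $h=a$ on $\Sigma$, and inflow datum $b(t,x,\partial_nh)$ for $u$.

**Hypothesis (H).** There are constants $A,K>0$ and $\kappa\in(0,1)$ such that:

- $g$ is $K$-Lipschitz, $|g(0)|\le A$, and $g(s)\ge0$ for $|s|\ge A$;
- $\|u_0\|_{L^\infty(\Omega)}\le A$ and $\|a\|_{L^\infty(0,T;W^{2,\infty}(\Gamma))}\le A$;
- $b(t,x,z)$ is measurable in $(t,x)$, continuous in $z$, and $|b|\le A(1+|z|^\kappa)$.

The two models of [C] are $g(s)=|s|$ and $g(s)=(s(1-s))^+$, both with $K=1$. As in [C], the logistic flux is extended by zero outside $[0,1]$.

Let $H[w,a]$ be the solution of $-\Delta h+h=w$ in $\Omega$, $h=a$ on $\Gamma$. To a bounded function $u$ on $Q$ we associate
$$
h=H[u,a],\quad v=-\nabla h,\quad M(t)=K\|v(t)\|_{L^\infty(\Omega)},\quad \beta=b(t,x,\partial_nh). \tag{1}
$$
Thus $\operatorname{div}v=u-h$. With $\operatorname{sgn}0=0$, set
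$$
q(r,s)=\operatorname{sgn}(r-s)(g(r)-g(s))=g(\max(r,s))-g(\min(r,s)).
$$
This function is symmetric, is $K$-Lipschitz in each variable, and satisfies $|q(r,s)|\le K|r-s|$.

We call $u\in L^\infty(Q)$ a *weak solution* if
$$
\begin{aligned}
&\int_Q\Big(|u-\xi|\varphi_t+q(u,\xi)\,v\cdot\nabla\varphi+\operatorname{sgn}(u-\xi)g(\xi)(h-u)\varphi\Big)\\
&\qquad+\int_\Omega|u_0-\xi|\varphi(0)+\int_\Sigma M|\beta-\xi|\varphi\ \ge0
\end{aligned}\tag{2}
$$
for all $\xi\in\mathbb R$ and all $0\le\varphi\in C^\infty(\overline Q)$ with $\varphi(T)=0$. This implies Definition 1 of [C], which has $\operatorname{ess\,sup}M$ in place of $M(t)$.

The viscous problem of [C], for $0<\nu<1$, is (1) together with
$$
u_t+\operatorname{div}(g(u)v)=\nu\Delta u,\qquad \nu\partial_nu=M(\beta-u)\ \text{ on }\Sigma,\qquad u(0)=u_0. \tag{3}
$$
By a solution of (3) we mean a bounded variational solution (see §3). Classical solutions are included.

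**Theorem.** Assume (H).

**(a)** Problem (3) has a solution for every $\nu$. All its solutions satisfy $|u|\le R$, with $R$ independent of $\nu$.

**(b)** Every sequence of solutions $u_\nu$ with $\nu\to0$ has a subsequence such that, for all $p<\infty$,
$$
u_\nu\to u\ \text{ in }C([0,T];L^p(\Omega)),\qquad h_\nu\to h\ \text{ in }L^\infty(0,T;W^{2,p}(\Omega)),
$$
where $u$ is a weak solution.

**(c)** If $g(s)=(s(1-s))^+$ and $0\le u_0\le1$, then this solution satisfies $0\le u\le1$.

**(d)** The data in (3) may be regularized. Suppose $(g_\nu,u_{0\nu},a_\nu,b_\nu)$ satisfy (H) with fixed constants, and that:

- $g_\nu\to g$ locally uniformly and $u_{0\nu}\to u_0$ in $L^1(\Omega)$;
- $a_\nu\to a$ in $L^1(0,T;W^{2,4}(\Gamma))$;
- $b_\nu(\cdot,z_\nu)\to b(\cdot,z)$ in $L^1(\Sigma)$ whenever $z_\nu\to z$ boundedly a.e. on $\Sigma$.

Then (b) and (c) hold with $h_\nu$ replaced by $h_\nu-H[0,a_\nu-a]$.

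This contains Theorems 1–3 of [C]. Two comments on (d) are needed.

First, it gives $h_\nu\to h$ in $L^\infty(0,T;W^{1,p})$ exactly when $H[0,a_\nu-a]\to0$ in that space. This condition on the regularization is therefore implicit in Theorem 3 of [C]. It holds trivially for $a_\nu=a$.

Second, the proof uses $b_\nu$ only through the map $z\mapsto b_\nu(\cdot,z)$, its continuity, and the bound $A(1+\|z\|_{L^\infty(\Sigma)}^\kappa)$. One may therefore also mollify the composite function $b(\cdot,z(\cdot))$, as is done in [C].

## 2. Earlier proofs and what is new

For nonnegative vortex densities the flux is linear in $u$, and existence is due to Antontsev and Chemetov [AC]. For nonlinear $g$ the difficulty is the strong compactness of $u_\nu$. Two approaches are relevant.

*The kinetic method.* Perthame and Dalibard [PD] used it for the hyperbolic Keller–Segel model, and it remains in use, for example in [Z] with no-flux boundary conditions. Chemetov [C] extended it to flux through the boundary. His is the only earlier proof I know for that problem. It passes to a kinetic equation with a defect measure, constructs initial and boundary traces through divergence-measure fields, applies a renormalization theorem, and proves rigidity of the traces and of the kinetic function.

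*Two-point estimates.* Ben Belgacem and Jabin [BJ] proved compactness in $\mathbb R^d$ by estimating weighted integrals of $|u(x)-u(y)|$. They allow more general Sobolev velocities than ours, but have no boundary. Their commutator estimate uses a logarithmically divergent kernel, a level-set decomposition and a singular-integral cancellation.

Our proof uses Kruzhkov's doubling of variables [K], applied to a single viscous solution as in [BJ]. It makes three simplifications.

1. **Boundary.** A triangle inequality, which is a form of Otto's boundary entropy inequality [O], reduces the boundary contribution to a bounded function times $2\chi-1$. Here $\chi$ is the mass of the kernel inside $\Omega$, and $2\chi-1=O(\varepsilon)$ on $\Gamma$. To my knowledge this cancellation is new.
2. **Interior.** For a kernel with $|z||\nabla\rho|\le C\rho$, the commutator needs no cancellation. Hölder's inequality and Yudovich's optimization in $p$ [Y2] suffice.
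3. **The uniform bound.** One maximum principle treats both models. It replaces the $L^k$ estimates, $k\to\infty$, used in [C] for $g(s)=|s|$.

The resulting estimate is quantitative and uniform in time, so convergence in $C([0,T];L^p)$ follows directly.

## 3. Linear facts

Besides the theorems of Schauder, Aubin–Lions and Arzelà–Ascoli and basic Sobolev space theory, we use the following.

**The Dirichlet problem.** The Calderón–Zygmund estimate on a bounded $C^2$ domain states that
$$
\|z\|_{W^{2,p}}\le C_\Omega\,p\,\|\Delta z\|_{L^p}\qquad(z\in W^{2,p}\cap W^{1,p}_0,\ \ 2\le p<\infty).
$$
See [Y1], or [DT, §1]. Extend $a$ into $\Omega$ and use that $(1-\Delta)^{-1}$ with zero boundary values is an $L^p$ contraction. This gives the form also used in [C]:
$$
\|H[w,a]\|_{W^{2,p}(\Omega)}\le C_\Omega\,p\,\big(\|w\|_{L^p(\Omega)}+\|a\|_{W^{2,p}(\Gamma)}\big). \tag{4}
$$
Recall that $W^{2,4}(\Omega)\subset C^{1,1/2}(\overline\Omega)$, which embeds compactly in $C^1(\overline\Omega)$.

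We also have
$$
\|H[w,a]\|_\infty\le\|a\|_\infty+\theta\|w\|_\infty,\qquad \theta=1-e^{-\operatorname{diam}\Omega}<1. \tag{5}
$$
Indeed, with $\ell=\max_{\overline\Omega}x_1$, the function $\|a\|_\infty+\|w\|_\infty(1-e^{x_1-\ell})$ dominates $\pm H[w,a]$ by the maximum principle.

**The heat equation** [LM]. For a bounded Lipschitz domain $O$, let
$$
\mathcal W(O)=\{w\in L^2(0,T;H^1(O)):w_t\in L^2(0,T;H^1(O)')\}\subset C([0,T];L^2(O)).
$$
A function $w\in\mathcal W(O)$ is a *variational solution* of $w_t-\nu\Delta w=F$, $\nu\partial_nw=f$ if, for a.e. $t$,
$$
\langle w_t,\phi\rangle+\nu\int_O\nabla w\cdot\nabla\phi=\int_OF\phi+\int_{\partial O}f\phi\qquad(\phi\in H^1(O)).
$$
For any right-hand side in $L^2(0,T;H^1(O)')$ and any initial value in $L^2(O)$, there is a unique solution. It depends continuously on these data.

## 4. The viscous problem: proof of (a)

**A truncated problem.** Fix $N>0$ and write $\bar w=\max(-N,\min(w,N))$. Let $X=L^2(0,T;H^{3/4}(\Omega))$. The embedding $\mathcal W(\Omega)\subset X$ is compact, and the trace $X\to L^2(\Sigma)$ is continuous.

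Given $w\in X$, compute $h,v,M,\beta$ from $\bar w$ by (1). Let $u\in\mathcal W(\Omega)$ solve $u(0)=u_0$ and
$$
\langle u_t,\phi\rangle+\nu\int_\Omega\nabla u\cdot\nabla\phi
=\int_\Omega g(\bar w)v\cdot\nabla\phi+\int_\Gamma\big(M(\beta-\bar w)-g(\bar w)\,v\cdot n\big)\phi. \tag{6}
$$
The right-hand side is bounded in $L^2(0,T;H^1(\Omega)')$ independently of $w$. It is continuous in $w$, by (4) and dominated convergence. Schauder's theorem gives a fixed point $u=w$, which solves
$$
u_t+v\cdot\nabla g(\bar u)+g(\bar u)(\bar u-h)=\nu\Delta u,\qquad \nu\partial_nu=M(\beta-\bar u). \tag{7}
$$

**Maximum principle.** Consider any solution of (7) with initial value $u_0$. By (4), (5) and (H), each of $A,|u_0|,|h|,|\beta|$ is at most
$$
k(N)=\max\big\{A+\theta N,\ A+A\,(C_\Omega(A+N))^\kappa\big\}.
$$
Since $\theta,\kappa<1$, there is $R$ such that $k(N)<N$ for all $N\ge R$.

Let $N\ge R$ and $k=k(N)$, and test (7) with $z=(u-k)^+$. Where $z>0$ we have $\bar u>k$, so $g(\bar u)(\bar u-h)\ge0$ in $Q$ and $\beta-\bar u\le0$ on $\Sigma$. Hence
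$$
\tfrac12\tfrac{d}{dt}\|z\|_2^2+\nu\|\nabla z\|_2^2\le K\|v\|_\infty\|z\|_2\|\nabla z\|_2 .
$$
As $z(0)=0$, Young's and Gronwall's inequalities give $z=0$. Where $u<-k$, the two sign conditions are reversed, and testing with $-(-u-k)^+$ gives $u\ge-k$. Thus $|u|\le k(N)<N$.

Taking $N=R$, the truncation is inactive and we obtain a solution of (3). Conversely, a solution of (3) with $N:=\|u\|_\infty\ge R$ would solve (7) and so satisfy $\|u\|_\infty<N$, which is absurd. This proves (a). ∎

From now on, $C$ denotes constants depending only on $\Omega,T,A,K,\kappa$. Every solution of (3) satisfies
$$
\|h(t)\|_{C^{1,1/2}}\le C,\qquad \|v(t)\|_{W^{1,p}}\le Cp\quad(p\ge4) \tag{8}
$$
for a.e. $t$, and
$$
\nu\int_Q|\nabla u|^2\le C,\qquad \|u_t\|_{L^2(0,T;H^1(\Omega)')}\le C. \tag{9}
$$
Here (8) follows from (4). For (9), take $\phi=\bar w=u$ in (6). The boundary integral is bounded. With $\Psi(s)=\int_0^sg$, so is
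$$
\int_\Omega g(u)v\cdot\nabla u=\int_\Gamma\Psi(u)\,v\cdot n-\int_\Omega\Psi(u)(u-h).
$$
This gives the first bound in (9). The second is then read off from (6).

## 5. Kato's inequality

All differential inequalities below are meant in integrated form over $(0,t)$, for every $t\le T$.

**Lemma.** Let $O$ be a bounded Lipschitz domain, and let $V\in L^\infty(0,T;H^1(O))$ be a bounded vector field. Let $w_1,w_2\in\mathcal W(O)$ be bounded solutions of
$$
\partial_tw_i+V\cdot\nabla g(w_i)+s_i=\nu\Delta w_i,\qquad \nu\partial_nw_i=f_i,
$$
with $s_i,f_i$ bounded. Put $w=w_1-w_2$, $\sigma=\operatorname{sgn}w$ and $q=q(w_1,w_2)$. Then, for smooth $\varphi\ge0$,
$$
\begin{aligned}
\frac d{dt}\int_O|w|\varphi\le{}&\int_O\Big(|w|\varphi_t+q\operatorname{div}(\varphi V)-\sigma(s_1-s_2)\varphi+\nu|\nabla w||\nabla\varphi|\Big)\\
&+\int_{\partial O}\big(\sigma(f_1-f_2)-q\,V\cdot n\big)\varphi .
\end{aligned}
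$$

*Proof.* Test the equation for $w$ with $\eta'(w)\varphi$, where $\eta(r)=\sqrt{r^2+\tau^2}$. Discard the dissipation $\nu\eta''(w)|\nabla w|^2\varphi\ge0$, and let $\tau\to0$ by dominated convergence. Since $q=g(\max(w_1,w_2))-g(\min(w_1,w_2))$, we have $\sigma\nabla(g(w_1)-g(w_2))=\nabla q$ a.e. Integrating $-\int_O\varphi V\cdot\nabla q$ by parts finishes the proof. ∎

A solution $u$ of (3) has this form with
$$
V=v,\qquad s=g(u)(u-h),\qquad f=M(\beta-u).
$$
When it is compared with a value $k$, the boundary integrand at $(t,x)\in\Sigma$ is
$$
B_x(k)=M\operatorname{sgn}(u-k)(\beta-u)-q(u,k)\,v\cdot n .
$$

Because $M\ge K|v\cdot n|$, the function $G(r)=Mr+g(r)\,v\cdot n$ is nondecreasing. Therefore
$$
|G(r)-G(k)|=M|r-k|+q(r,k)\,v\cdot n .
$$
Since $\operatorname{sgn}(u-k)(\beta-u)\le|\beta-k|-|u-k|$, we obtain
$$
B_x(k)\le M|\beta-k|-|G(u)-G(k)|. \tag{10}
$$
For any $c\in\mathbb R$, insert into (10) the triangle inequalities
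$$
|\beta-k|\le|\beta-c|+|c-k|,\qquad |G(u)-G(k)|\ge|G(c)-G(k)|-|G(u)-G(c)|.
$$
The result is
$$
B_x(k)\le M|\beta-c|+|G(u)-G(c)|-q(k,c)\,v\cdot n. \tag{11}
$$

## 6. The modulus of continuity

### The kernel

For $0<\varepsilon<1$, put
$$
\rho(z)=\frac1{\pi(1+|z|^2)^2},\qquad \rho_\varepsilon(z)=\varepsilon^{-2}\rho(z/\varepsilon),\qquad \chi(x)=\int_\Omega\rho_\varepsilon(x-y)\,dy .
$$
Direct computation gives
$$
\int\rho_\varepsilon=1,\quad \int|z|\rho_\varepsilon\le C\varepsilon,\quad \int|\nabla\rho_\varepsilon|\le \frac C\varepsilon,\quad |z||\nabla\rho_\varepsilon(z)|\le4\rho_\varepsilon(z). \tag{12}
$$
In particular $0\le\chi\le1$ and $|\nabla\chi|\le C/\varepsilon$. Moreover,
$$
\nabla\chi(y)=-\int_\Gamma\rho_\varepsilon(x-y)n(x)\,dS_x,\qquad \int_\Omega(1-\chi)\le C\varepsilon,\qquad |2\chi-1|\le C\varepsilon\ \text{ on }\Gamma. \tag{13}
$$
The first statement is the divergence theorem. The second follows from $|\Omega\setminus(\Omega+z)|\le C|z|$ and (12).

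For the third, fix $x\in\Gamma$. The half-plane $\{z\cdot n(x)<0\}$ has $\rho_\varepsilon$-mass $\frac12$. By the uniform interior and exterior ball conditions, it differs from $\Omega-x$ only within the set $\{|z\cdot n(x)|\le C|z|^2\}$. This set occupies a fraction at most $Cr$ of the circle $|z|=r$. Its mass is therefore at most $C\int|z|\rho_\varepsilon\le C\varepsilon$.

### The estimate

Define
$$
D_\varepsilon[w]=\iint_{\Omega\times\Omega}\rho_\varepsilon(x-y)|w(x)-w(y)|\,dx\,dy .
$$

**Proposition.** There is a nondecreasing function $\Lambda$ with $\Lambda(0+)=0$, depending only on $\Omega,T,A,K,\kappa$, with the following property. For every solution $u$ of (3), every $c\in C_c^\infty(\mathbb R\times\mathbb R^2)$ and every $\varepsilon\in(0,1)$,
$$
\sup_{t\le T}D_\varepsilon[u(t)]\le\Lambda(\delta),\qquad
\delta=D_\varepsilon[u_0]+C\|\beta-c\|_{L^1(\Sigma)}+C_c\Big(\sqrt\varepsilon+\frac{\sqrt\nu}{\varepsilon}\Big). \tag{14}
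$$
Here $C_c$ may depend also on $c$, but not on $\nu$, $\varepsilon$ or $u$.

*Proof.* Put
$$
D(t)=D_\varepsilon[u(t)],\qquad E(t)=\int_\Omega(1-\chi)|u-c|,\qquad P=|G(u)-G(c)|\ \text{ on }\Sigma .
$$
One may think of $E$ as accounting for the pairs with one point outside $\Omega$, when $u$ is extended by $c$. Note that $0\le E\le C_c\varepsilon$ and $0\le P\le C_c$.

Let $\mu(r)=r(1+\log^+(1/r))$ with $\mu(0)=0$; this function is increasing. We write "err" for any quantity bounded by
$$
C\|\beta(t)-c(t)\|_{L^1(\Gamma)}+C_c\Big(\sqrt\varepsilon+\frac\nu\varepsilon\big(1+\|\nabla u(t)\|_2\big)\Big).
$$

**Step 1: compare $u(x)$ with $u(y)$.** On $O=\Omega\times\Omega$, the functions $w_1=u(t,x)$ and $w_2=u(t,y)$ satisfy the hypotheses of the Lemma with the same field $V=(v(x),v(y))$. Their sources are $s(x)$ and $s(y)$. The Neumann datum of $w_1$ is $f(x)$ on $\Gamma\times\Omega$ and zero on $\Omega\times\Gamma$, and symmetrically for $w_2$.

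Take $\varphi=\rho_\varepsilon(x-y)$ and write $W=|u(x)-u(y)|$. We have $|q|\le KW$. By (8) and (12),
$$
|s(x)-s(y)|\le C(W+|x-y|),\qquad
|\operatorname{div}(\varphi V)|\le\Big(C+4\frac{|v(x)-v(y)|}{|x-y|}\Big)\varphi .
$$
The viscous term is at most $C\nu\varepsilon^{-1}\|\nabla u\|_2$. The two parts of $\partial O$ contribute equally. Hence
$$
D'\le CD+4KI+2J+\mathrm{err}, \tag{15}
$$
where
$$
I=\iint_{\Omega\times\Omega}\rho_\varepsilon(x-y)\frac{|v(x)-v(y)|}{|x-y|}\,W,\qquad
J=\int_\Gamma\int_\Omega\rho_\varepsilon(x-y)B_x(u(y))\,dy\,dS_x .
$$

**Step 2: the interior term.** Extend $v(t)$ to $\mathbb R^2$ by the usual reflection operator, whose norm on $W^{1,p}$ is bounded independently of $p$. By (8),
$$
\|v(\cdot+z)-v\|_{L^p}\le Cp|z|.
$$
Apply Hölder's inequality for the measure $\rho_\varepsilon(x-y)\,dx\,dy$ and use $W\le2R$. This gives
$$
I\le Cp\,D^{1-1/p}\qquad\text{for all }p\ge4 .
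$$
If $D=0$, then $I=0$. Otherwise choose $p=4+\log^+(1/D)$, so that $D^{-1/p}\le e$. In both cases
$$
I\le C\mu(D). \tag{16}
$$

**Step 3: the boundary term.** Inequality (11), with $k=u(y)$ and the value $c(t,x)$, gives
$$
J\le\int_\Gamma\chi P-\int_\Gamma\int_\Omega\rho_\varepsilon(x-y)\,q(u(y),c(x))\,v(x)\cdot n(x)\,dy\,dS_x+\mathrm{err}.
$$
Replace $c(x),v(x)$ by $c(y),v(y)$. By (8), this costs at most $C_c\int|z|^{1/2}\rho_\varepsilon\le C_c\sqrt\varepsilon$. The formula for $\nabla\chi$ in (13) then yields
$$
J\le\int_\Gamma\chi P+\int_\Omega q(u,c)\,v\cdot\nabla\chi+\mathrm{err}. \tag{17}
$$

**Step 4: compare $u$ with $c$.** Apply the Lemma on $\Omega$ with $w_1=u$, $w_2=c$, $V=v$ and $\varphi=1-\chi$. Here
$$
s_2=\nu\Delta c-c_t-v\cdot\nabla g(c),\qquad f_2=\nu\partial_nc,
$$
so $|s_2|\le C_c$ and $|f_2|\le C_c\nu$.

By (13), the interior terms carrying the factor $1-\chi$ total at most $C_c\varepsilon$. The viscous term and the term containing $f_2$ belong to err. By (10), $B_x(c)\le M|\beta-c|-P$. Therefore
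$$
E'\le-\int_\Gamma(1-\chi)P-\int_\Omega q(u,c)\,v\cdot\nabla\chi+\mathrm{err}. \tag{18}
$$

**Step 5: add.** Combine (15)–(18). The integrals containing $\nabla\chi$ cancel, and we are left with
$$
(D+2E)'\le C\mu(D)+2\int_\Gamma(2\chi-1)P+\mathrm{err}.
$$
By (13), the remaining boundary integral is at most $C_c\varepsilon$. Integrate in time, using (9) and $0\le E\le C_c\varepsilon$, to get
$$
D(t)\le Y(t):=\delta+C\int_0^t\mu(D).
$$
Since $Y'\le C\mu(Y)$, we have $Y\le\Lambda(\delta)$, where $\Lambda$ is defined by
$$
\int_\delta^{\Lambda(\delta)}\frac{dr}{\mu(r)}=CT .
$$
For small $\delta$ this is $\Lambda(\delta)=e\,(\delta/e)^{\exp(-CT)}$, which tends to $0$ with $\delta$. ∎

## 7. The limit: proof of (b), (c) and (d)

We work in the setting of (d), which includes fixed data. All the constants above are uniform in $\nu$.

**Convergence of the coefficients.** Give $\mathcal B=\{w\in L^\infty(\Omega):|w|\le R\}$ the metric of $H^1(\Omega)'$. Then $\mathcal B$ is compact, and convergence in $\mathcal B$ is weak convergence in $L^4(\Omega)$. By (9) and Arzelà–Ascoli, a subsequence satisfies $u_\nu\to u$ in $C([0,T];\mathcal B)$.

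A compact linear operator $L$ from $L^4(\Omega)$ to a Banach space is uniformly continuous on $\mathcal B$. For every such operator, therefore,
$$
Lu_\nu(t)\to Lu(t)\quad\text{uniformly in }t. \tag{19}
$$

Define $h,v,M,\beta$ from $u$ by (1). Apply (19) to $L=H[\cdot,0]$, with values in $C^1(\overline\Omega)$. After a further extraction, $a_\nu(t)\to a(t)$ in $W^{2,4}(\Gamma)$ for a.e. $t$. Hence $h_\nu(t)\to h(t)$ in $C^1(\overline\Omega)$ for a.e. $t$, with a uniform bound. Consequently $M_\nu\to M$ boundedly a.e., and $\beta_\nu\to\beta$ in $L^1(\Sigma)$.

**Strong convergence.** In (14), first let $\nu\to0$. Then let $\varepsilon\to0$, noting that $D_\varepsilon[u_0]\to0$ by continuity of translations in $L^1$. Finally let the smooth function $c$ tend to $\beta$ in $L^1(\Sigma)$. We obtain
$$
\lim_{\varepsilon\to0}\ \limsup_{\nu\to0}\ \sup_{t\le T}D_\varepsilon[u_\nu(t)]=0. \tag{20}
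$$

The operator $L_\varepsilon w(x)=\int_\Omega\rho_\varepsilon(x-y)w(y)\,dy$ is compact from $L^4(\Omega)$ to $L^1(\Omega)$. By (13),
$$
\|w-L_\varepsilon w\|_1\le D_\varepsilon[w]+C\varepsilon\qquad(w\in\mathcal B).
$$
Together with (19) and (20), this shows that $(u_\nu)$ is Cauchy in $C([0,T];L^1)$. Since $|u_\nu|\le R$, it converges to $u$ in $C([0,T];L^p)$ for every $p<\infty$. By (4),
$$
h_\nu-H[0,a_\nu-a]-h=H[u_\nu-u,0]\to0\quad\text{in }L^\infty(0,T;W^{2,p}).
$$

**The entropy inequality.** Apply the Lemma with $w_1=u_\nu$ and the constant $w_2=\xi$. By (10), $B_x(\xi)\le M_\nu|\beta_\nu-\xi|$. Omitting the index $\nu$, the zeroth-order terms combine as
$$
q(u,\xi)\operatorname{div}v-\operatorname{sgn}(u-\xi)g(u)(u-h)=\operatorname{sgn}(u-\xi)g(\xi)(h-u).
$$
Thus $u_\nu$ satisfies (2), with its own data, up to the error $\nu\int_Q|\nabla u_\nu||\nabla\varphi|$. This error is $O(\sqrt\nu)$ by (9).

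Every term passes to the limit when the set $\{u=\xi\}$ has measure zero, which is the case for all but countably many $\xi$. For an exceptional $\xi$, take limits of (2) along nonexceptional values from above and from below, and average the two inequalities. This proves (b).

**The logistic case.** Passing to the limit in (3) gives $u_t+\operatorname{div}(g(u)v)=0$ in $\mathcal D'(Q)$. For $g(s)=(s(1-s))^+$ we have
$$
g(0)=g(1)=0,\qquad q(u,0)=g(u),\qquad q(u,1)=-g(u).
$$
Combining the equation with (2) at $\xi=0$ and $\xi=1$ gives
$$
\partial_t(|u|-u)\le0,\qquad \partial_t(|u-1|+u-1)\le0\qquad\text{in }\mathcal D'(Q).
$$
Both functions are nonnegative, belong to $C([0,T];L^1)$, and vanish at $t=0$ when $0\le u_0\le1$. They therefore vanish identically, so $0\le u\le1$. This proves (c) and completes (d). ∎
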